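\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rr{\mathbb R}
\def\hh{\mathbb H}
\def\bb{\mathbb B}
\def\<{\langle}
\def\>{\rangle}
\def\p{\partial}
\def\intr{\operatorname{int}}

\begin{document}

\title[Convex capillary hypersurfaces in a horoball]{The complete quermassintegral inequalities for convex capillary hypersurfaces in a horoball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quermassintegral inequalities, for all $0\le l<k\le n$ and with their equality case, for every convex capillary hypersurface in a horoball of $\hh^{n+1}$ with contact angle $\theta\in(0,\pi/2]$. This removes the horo-convexity and containment assumptions of Guo and Weng. For $\theta\in(\pi/2,\pi)$ the inequalities hold if the principal curvatures are at least $-\cos\theta$. Convexity alone is then insufficient: for every obtuse angle and every $n\ge3$ we construct a connected strictly convex counterexample. Our method also gives the full family of inequalities for convex capillary hypersurfaces in the Euclidean unit ball with $\theta\in(0,\pi/2]$.
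\end{abstract}

\maketitle

\section{Introduction}

The Alexandrov--Fenchel inequality for mixed volumes \cite[Section 7.3]{Sch} implies that, among Euclidean convex bodies with a given quermassintegral $W_l$, balls minimize every $W_k$ with $k>l$. In hyperbolic space, Wang--Xia \cite{WX} proved the corresponding statement for horo-convex domains, that is, for domains whose boundary has principal curvatures at least one. Wei--Zhang \cite{WZ} recently extended it to all convex bodies by a variational argument. The spherical case is due to Luo--Wei--Zhou \cite{LWZ}.

There is a parallel theory for capillary hypersurfaces, which meet a fixed support at a constant angle $\theta$. In the Euclidean half-space it was begun in \cite{WWX}, and all the inequalities are known for convex hypersurfaces, by \cite{HWYZ} for $\theta\le\pi/2$ and by \cite{MWWX} for every angle. In the Euclidean unit ball, Scheuer--Wang--Xia \cite{SWX} and Weng--Xia \cite{WeX} proved the case $k=n$ for convex hypersurfaces with $\theta\le\pi/2$. Pan--Scheuer \cite{PS} obtained all pairs $(k,l)$ under the stronger assumption of $\theta$-horocap-convexity, and they record the convex case as open.

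Our main subject is the case of a horospherical support. Let $n\ge2$, let $\delta=\<\cdot,\cdot\>$ be the Euclidean metric, write $x=(x',z)\in\rr^n\times\rr$ and $E=(0,1)$, and put
\[
 \hh^{n+1}=(\{z>0\},\ \bar g=z^{-2}\delta),\qquad \mathcal H_+=\{z>1\},\qquad \mathcal H=\{z=1\}.
\]
Unless stated otherwise, a hypersurface $\Sigma$ is smooth, compact, connected and embedded, with $\intr\Sigma\subset\mathcal H_+$ and $\emptyset\ne\p\Sigma\subset\mathcal H$. It cuts off a compact region $\widehat\Sigma\subset\overline{\mathcal H_+}$ with outward unit normal $\nu$ and wetting domain $\widehat{\p\Sigma}=\widehat\Sigma\cap\mathcal H$. We call $\Sigma$ convex if its principal curvatures $\kappa_i$ are nonnegative.

\begin{defn}
Let $\theta\in(0,\pi)$. We say that $\Sigma$ is \emph{$\theta$-capillary} if $\bar g(\nu,E)=\cos\theta$ along $\p\Sigma$.
\end{defn}

The \emph{umbilical caps} are the horizontal translates of
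\[
 C_{\theta,r}=\{x:\ |x-(1-r\cos\theta)E|=r,\ z\ge1\}.
\]
Their principal curvatures equal $\kappa(r)=1/r-\cos\theta$, so they are convex when $r\cos\theta\le1$. On this range the functions $f_k(r)=W_{k,\theta}(\widehat{C_{\theta,r}})$ are strictly increasing. Here $W_{k,\theta}$ are the capillary quermassintegrals, recalled in Section \ref{sec:quer}. The inequalities in question are
\begin{equation}\label{AF}
 W_{k,\theta}(\widehat\Sigma)\ \ge\ (f_k\circ f_l^{-1})\bigl(W_{l,\theta}(\widehat\Sigma)\bigr).
\end{equation}
Guo \cite{Guo} treated $(k,l)=(1,0)$ for star-shaped hypersurfaces in a restricted range of angles. For higher orders, the best result known to us is the following.

\medskip
\noindent{\bf Theorem} (Guo--Weng \cite[Theorems 1.1 and 1.2]{GW}). {\it Let $\theta\in(0,\pi/2]$ and let $\Sigma$ be $\theta$-capillary, with $E$ interior to its wetting domain. If $\Sigma$ is horo-convex, then \eqref{AF} holds for $1\le l<k\le n$. If $\Sigma$ is convex and $\widehat\Sigma\subset\widehat{C_{\theta,R}}$ with $R\cos\theta<1$, then \eqref{AF} holds for $1\le l<k=n$.}
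\medskip

Our main result contains both statements. It includes $l=0$ and allows every contact angle.

\begin{theorem}\label{main}
Let $\theta\in(0,\pi)$ and let $\Sigma$ be a $\theta$-capillary hypersurface in $\mathcal H_+$ with
\begin{equation}\label{hyp}
 \kappa_i\ge\max\{0,-\cos\theta\},\qquad 1\le i\le n.
\end{equation}
Then for all $0\le l<k\le n$, the number $W_{l,\theta}(\widehat\Sigma)$ lies in the range of $f_l$, and \eqref{AF} holds. Equality holds only for umbilical caps, and they all attain it.

In particular, this applies to every convex $\Sigma$ when $\theta\le\pi/2$, and to every horo-convex $\Sigma$ for any $\theta\in(0,\pi)$.
\end{theorem}

In view of \cite{MWWX} and \cite{WZ}, one might expect convexity to suffice for all angles. It does not, and $\pi/2$ is the exact threshold.

\begin{theorem}\label{counter}
Let $n\ge3$ and $\theta\in(\pi/2,\pi)$. There is a connected, strictly convex $\theta$-capillary hypersurface $\Sigma$ in $\mathcal H_+$, with connected boundary, such that $W_{n-1,\theta}(\widehat\Sigma)>0$ and
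\[
 W_{n,\theta}(\widehat\Sigma)<(f_n\circ f_{n-1}^{-1})\bigl(W_{n-1,\theta}(\widehat\Sigma)\bigr).
\]
For $n=2$ there is such an example in which $\widehat\Sigma$ is a convex body and $\Sigma$ is disconnected.
\end{theorem}

\begin{remark}
(a) The right-hand side of \eqref{hyp} is the infimum of the curvatures of the convex caps. The proof of Theorem \ref{main} uses only that $\Sigma$ is convex for both $\bar g$ and $\delta$, which follows from \eqref{hyp}.

(b) The examples in Theorem \ref{counter} are not discs. For obtuse angles we do not decide whether \eqref{AF} holds for all convex discs, or for all connected convex surfaces when $n=2$.
\end{remark}

To describe the proof, let $H_j$ be the normalized $j$-th mean curvature and set
\begin{equation}\label{uA}
 u=\bar g(x-E,\nu),\qquad A=\frac1z-\cos\theta\,\bar g(x,\nu).
\end{equation}
Guo--Weng use the parabolic flow with speed $AH_{k-1}/H_k-u$. We replace the curvature quotient by a number, and consider the first-order flow
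\begin{equation}\label{flow}
 \dot x^\perp=(A-\mu u)\nu,\qquad \mu=\frac{\int_\Sigma AH_k\,dA}{\int_\Sigma AH_{k-1}\,dA}.
\end{equation}
Its solutions are Euclidean Minkowski combinations of $\widehat\Sigma$ and a cap, of the kind used in the half-space in \cite{WWX,MWWX}. Preservation of convexity can therefore be read off from a formula. The flow fixes $W_{k,\theta}$, and it increases $W_{k-1,\theta}$ provided that the sequence $\int AH_j\,dA$ is log-concave. We obtain log-concavity by writing these integrals as mixed volumes of two Euclidean convex bodies. For closed hypersurfaces, the idea of expressing weighted curvature integrals as mixed volumes is due to Xu \cite{Xu}; see also Bi--Hu \cite{BH}. Xu projects the hyperboloid orthogonally. We use a projective map adapted to the horosphere, under which the capillary condition says that both bodies stand on one hyperplane.

The same two ingredients settle the convex case in the unit ball.

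\begin{theorem}\label{ball}
Let $\theta\in(0,\pi/2]$ and let $\Sigma$ be a convex $\theta$-capillary hypersurface in the Euclidean unit ball. Let $W_{k,\theta}$ be the quermassintegrals of \cite{SWX,WeX}, and let $f_k(r)$ be their values on the $\theta$-capillary spherical caps of radius $r\in[0,\infty]$. Then \eqref{AF} holds for all $0\le l<k\le n$. Among strictly convex hypersurfaces, only spherical caps give equality.
\end{theorem}

\noindent\textit{Organization of the paper.} Section \ref{sec2} contains the convexity properties, the first variation formula and a lemma on mixed volumes. In Section \ref{sec3} we solve \eqref{flow} and prove its monotonicity. Theorems \ref{main} and \ref{counter} are proved in Section \ref{sec4}, and Theorem \ref{ball} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Write $c=\cos\theta$. Let $N=\nu/z$ be the Euclidean unit normal and put $p=\<N,E\>$, so that the capillary condition is $p=c$ on $\p\Sigma$. The hyperbolic and Euclidean Weingarten maps and area elements are related by
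\begin{equation}\label{conf}
 h=zh^\delta-pI,\qquad dA=z^{-n}dA_\delta .
\end{equation}
We denote the eigenvalues of $h^\delta$ by $\kappa^\delta_i$. Since $dp=dz\circ h^\delta$ on $\Sigma$, we have
\begin{equation}\label{dp}
 d(p/z)=d(1-1/z)\circ h.
\end{equation}
A $\theta$-capillary hypersurface is called \emph{admissible} if $h\ge0$ and $h^\delta\ge0$.

\subsection{Basic properties of admissible hypersurfaces}

\begin{lemma}\label{grad}
Let $\Sigma$ be a compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary, and let $a,b\in C^\infty(\Sigma)$ satisfy $\<\nabla a,\nabla b\>\ge0$. Assume that $a>0$ in $\intr\Sigma$, and that $a=0$, $\nabla a\ne0$ and $b\ge0$ on $\p\Sigma$. If every critical point of $a$ in $\{b\ge0\}$ is a nondegenerate maximum, then $b\ge0$ on $\Sigma$.
\end{lemma}

\begin{proof}
The set $\mathcal C$ of critical points of $a$ in $\{b\ge0\}$ is finite. Along the flow of $-\nabla a$ the function $b$ is nonincreasing. Let $G$ be the set of points whose trajectory reaches $\p\Sigma$, and $G'$ the set of points whose trajectory meets $\{b<0\}$. These sets are open and disjoint, and $G\ne\emptyset$. Any other trajectory accumulates at a point of $\mathcal C$. It must be constant, because $a$ decreases along it and that point is a strict local maximum. Hence $\Sigma\setminus\mathcal C=G\cup G'$. This set is connected, so $G'=\emptyset$.
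\end{proof}

\begin{prop}\label{basic}
Condition \eqref{hyp} implies admissibility. Every admissible $\Sigma$ has the following properties.
\begin{itemize}
\item[(i)] $p\ge c$ and $p/z\ge c$.
\item[(ii)] $\widehat\Sigma$ is convex for both $\delta$ and $\bar g$. If $p>0$ at $x\in\Sigma$, then $\widehat\Sigma$ lies in the Euclidean ball of radius $z/p$ centred at $o(x)=x-(z/p)N$.
\item[(iii)] $N$ pushes $\det h^\delta\,dA_\delta$ forward to the area measure of $\{v\in\mathbb S^n:\<v,E\>\ge c\}$.
\item[(iv)] Either $c>0$ and $\Sigma$ is a translate of the totally geodesic cap $C_{\theta,1/c}$, or $\Sigma$ has a point at which $h>0$ and $h^\delta>0$.
\end{itemize}
\end{prop}

\begin{proof}
Assume \eqref{hyp} and let $\sigma=\max\{0,-c\}$. Take $a=1-1/z$ and $b=(p+\sigma)/z-(c+\sigma)$. Then $db=da\circ(h-\sigma I)$ by \eqref{dp}. At a critical point of $a$ we have $p=\pm1$. If $b\ge0$ there, then $p=1$ and $h^\delta\ge I/z$, so the point is a nondegenerate maximum. Lemma \ref{grad} gives $b\ge0$. Thus $p\ge-\sigma$ and $zh^\delta=h+pI\ge0$.

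(i) If $c\ge0$, an admissible hypersurface satisfies \eqref{hyp}. We have just shown that $p/z\ge c$, and $p\ge c$ follows. If $c<0$, apply Lemma \ref{grad} in the same way to $a=z-1$ and $b=p-c$. This gives $p\ge c$, and $p/z\ge c$ follows.

(ii) By Tietze's theorem \cite[Part IV]{Val}, a connected open subset of $\rr^{n+1}$ with a local supporting hyperplane at every boundary point is convex. We apply this to the interior of $\widehat\Sigma$, once in the present coordinates and once in the Klein model. At points of $\intr\Sigma$ the local support comes from $h^\delta\ge0$ or $h\ge0$. At points of $\mathcal H$ it comes from the convexity of $\mathcal H_+$ in both metrics. The ball in the statement has its centre on $\{z=0\}$, and it defines the supporting hyperbolic half-space at $x$.

(iii) At a point of the wetting domain, the Euclidean normal cone of $\widehat\Sigma$ is spanned by $-E$, or by $-E$ and $N$. Its unit vectors satisfy $\<v,E\>\le c$. So a unit vector with $\<v,E\>>c$ is an outer normal only at points of $\intr\Sigma$. For almost every $v$ there is exactly one such point, since the support function is differentiable almost everywhere. Now use (i) and the area formula.

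(iv) Suppose that $c>0$. By (i), the balls in (ii) have radius at most $1/c$. If $o(x)$ is constant, then $\Sigma$ lies on a sphere centred on $\{z=0\}$, and we are in the first case. Otherwise the midpoint $o$ of two distinct centres satisfies $c\max_{\widehat\Sigma}|x-o|<1$. If $c\le0$, this inequality holds for any $o\in\{z=0\}$.

Let $\varepsilon>0$ be small, and let $x\in\widehat\Sigma$ be a farthest point from $o+\varepsilon E$, at distance $R$. The outer normal $(x-o-\varepsilon E)/R$ has last coordinate $(z-\varepsilon)/R>c$, so $x\in\intr\Sigma$. At this point $h^\delta\ge I/R$, and \eqref{conf} gives $h\ge(\varepsilon/R)I$.
\end{proof}

\subsection{Capillary quermassintegrals and their first variation}\label{sec:quer}

For a smooth compact domain $D\subset\rr^n$, let $W^{\rr^n}_0(D)=|D|$ and $W_i^{\rr^n}(D)=\frac1n\int_{\p D}\widehat H_{i-1}$ for $1\le i\le n$, where $\widehat H_i$ are the normalized mean curvatures of $\p D$. With $D=\widehat{\p\Sigma}$, the functionals of \cite{GLX,GW} are
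\[
 W_{0,\theta}=\operatorname{Vol}(\widehat\Sigma),\qquad W_{1,\theta}=\tfrac1{n+1}(|\Sigma|-c|D|),
\]
and, for $1\le j\le n-1$,
\begin{align}
 W_{j+1,\theta}&=\frac1{n+1}\Bigl\{\int_\Sigma H_j\,dA-c\sin^j\theta\,W_j^{\rr^n}(D)\notag\\
 &\qquad-\sum_{i=0}^{j-1}\frac{(-1)^{j+i}}{n-i}\binom ji\bigl[(n-j)c^2+j-i\bigr]c^{j-1-i}\sin^i\theta\,W_i^{\rr^n}(D)\Bigr\}-\frac{j\,W_{j-1,\theta}}{n+2-j}.\label{def}
\end{align}
Put $\gamma_j=\frac{n+1-j}{n+1}$. Along a smooth family of $\theta$-capillary hypersurfaces with normal speed $f$,
\begin{equation}\label{var}
 \frac d{dt}W_{j,\theta}=\gamma_j\int_\Sigma fH_j\,dA,\qquad 0\le j\le n;
\end{equation}
see \cite[Theorem 3.1]{GLX} and \cite[Section 2.4]{GW}. This formula requires no convexity and holds component by component.

For the caps it gives
\begin{equation}\label{model}
 f_j'(r)=\gamma_j\kappa(r)^jf_0'(r),\qquad f_0'(r)=r^n\int_{\{N\in\mathbb S^n:\,p\ge c\}}\frac{1-cp}{(1+r(p-c))^{n+1}}\,dN,
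\end{equation}
and $f_j(0)=0$. If $c\le0$, then $\kappa(r)\ge1/r$, and $f_0'(r)\ge C^{-1}r^{n-1}$ for $r\ge1$. In that case $f_j(r)\to\infty$ as $r\to\infty$, for every $j\le n$.

\subsection{Minkowski formulae and mixed volumes}

The next lemma is stated so that it covers both the horoball and the unit ball. For an immersion $Y:\Sigma\to\rr^{n+1}$, we call $\xi\,dA$ a \emph{vector area element} if $\xi$ is a smooth normal field along $Y$ and $|\xi|\,dA$ is the area element induced by $Y$. A tilde denotes evaluation at a second point $\tilde x\in\Sigma$.

\begin{lemma}\label{mixed}
Let $\Sigma$ be a compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary. Let $h\ge0$ be a field of self-adjoint endomorphisms, with normalized elementary symmetric functions $H_j$. Suppose that the smooth maps $Y,Z:\Sigma\to\rr^{n+1}$ satisfy:
\begin{itemize}
\item[(a)] $Y$ is an immersion with vector area element $\xi\,dA$, and $dZ=dY\circ h$;
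\item[(b)] $Y_{n+1}>0$ and $Z_{n+1}\ge0$ in $\intr\Sigma$, and $Y_{n+1}=Z_{n+1}=0$ on $\p\Sigma$;
\item[(c)] $\<\tilde Y-Y,\xi\>\le0$ and $\<\tilde Z-Z,\xi\>\le0$ for all $x,\tilde x\in\Sigma$.
\end{itemize}
Put $u=\<Y,\xi\>$ and $A=\<Z,\xi\>$. Let $P,Q$ be the convex hulls of $Y(\Sigma),Z(\Sigma)$, and let
\[
 J_j=(n+1)V(P[n+1-j],Q[j]),\qquad 0\le j\le n+1,
\]
where $V$ is the mixed volume. Then
\begin{gather}
 \int_\Sigma uH_j\,dA=J_j,\qquad\int_\Sigma AH_j\,dA=J_{j+1}\qquad(0\le j\le n),\label{J}\\
 J_k^2\ge J_{k-1}J_{k+1}\qquad(1\le k\le n).\label{logc}
\end{gather}
If moreover $h>0$ and $H_k/H_{k-1}$ is constant for some $1\le k\le n$, then $h$ is a multiple of $I$.
\end{lemma}

\begin{proof}
For $1\le j\le n$, consider the $(n-1)$-form $\det(Y,Z,dY[n-j],dZ[j-1])$. By (b), it restricts to zero on $\p\Sigma$. By (a), its differential is a nonzero constant multiple of $(uH_j-AH_{j-1})\,dA$. Stokes' theorem gives
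\begin{equation}\label{mink}
 \int_\Sigma uH_j\,dA=\int_\Sigma AH_{j-1}\,dA .
\end{equation}

Fix $\tau\ge0$. The body $P+\tau Q$ lies in $\{y_{n+1}\ge0\}$. Its base in $\{y_{n+1}=0\}$ is $n$-dimensional, because $Y|_{\p\Sigma}$ immerses a closed $(n-1)$-manifold. Radial projection from a relative interior point of the base shows that
\[
 S=\p(P+\tau Q)\cap\{y_{n+1}>0\}
\]
is homeomorphic to an open hemisphere. The map $Y+\tau Z$ is an immersion with vector area element $\det(I+\tau h)\,\xi\,dA$. By (b) and (c), it maps $\intr\Sigma$ properly into $S$, with $\xi$ as an outer normal. By invariance of domain it is a covering of $S$, hence a homeomorphism. The base contributes nothing in the divergence theorem, so
\[
 (n+1)|P+\tau Q|=\int_\Sigma(u+\tau A)\det(I+\tau h)\,dA .
\]
The left-hand side equals $\sum_j\binom{n+1}jJ_j\tau^j$. Comparing coefficients and using \eqref{mink}, we obtain \eqref{J}. Inequality \eqref{logc} is the Alexandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch}, which holds for arbitrary nonempty compact convex sets.

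Finally let $h>0$ and $H_k=\mu H_{k-1}$. Then $Z$ is an immersion and $Z_{n+1}\not\equiv0$, so $Q$ also has an $n$-dimensional base and positive height. The hypotheses are invariant under horizontal translations of $Y$ and $Z$. We may therefore assume that the origin is relatively interior to both bases. Then $u,A>0$ in $\intr\Sigma$ by (c). If $k\ge2$, then \eqref{mink} gives
\[
 \int_\Sigma A(H_{k-1}-\mu H_{k-2})\,dA=\int_\Sigma u(H_k-\mu H_{k-1})\,dA=0 .
\]
If $k=1$, it gives $\int_\Sigma u(\mu H_1-H_2)\,dA=0$. By Newton's inequality, the integrand on the left is nonnegative in both cases, and in $\intr\Sigma$ it vanishes only where $h$ is a multiple of $I$.
\end{proof}

\section{A globally constrained flow}\label{sec3}

Throughout this section $\Sigma$ is admissible.

\subsection{Log-concavity of the weighted curvature integrals}

\begin{prop}\label{key}
The maps
\[
 Y=\frac{x-E}{z},\qquad Z=N-pY-cE
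\]
satisfy the hypotheses of Lemma \ref{mixed} for the hyperbolic Weingarten map $h$. The resulting functions $u$ and $A$ are those in \eqref{uA}.
\end{prop}

\begin{proof}
We have $Y_{n+1}=1-1/z$ and $Z_{n+1}=p/z-c$. So (b) follows from Proposition \ref{basic}(i) and the capillary condition.

The map $Y$ is the restriction of the projective map $\pi(x)=(x-E)/z$, for which
\[
 d\pi(v)=z^{-1}(v-v_{n+1}Y),\qquad\det d\pi=z^{-n-2}.
\]
For a principal direction $e_i$ this gives
\[
 dZ(e_i)=\kappa_i^\delta(e_i-\<e_i,E\>Y)-p\,dY(e_i)=(z\kappa_i^\delta-p)\,dY(e_i)=\kappa_i\,dY(e_i).
\]
Let $s=\<x-E,N\>$ and $\xi=(N+sE)/z$. For any $\tilde x\in\hh^{n+1}$,
\begin{equation}\label{twoY}
 z\<\pi(\tilde x),\xi\>=s+\frac{\<\tilde x-x,N\>}{\tilde z}.
\end{equation}
Differentiating at $\tilde x=x$, we find $\<d\pi(v),\xi\>\,dA=\det d\pi\cdot\<v,N\>\,dA_\delta$ for every $v\in\rr^{n+1}$. Thus $\xi\,dA$ is a vector area element of $Y$, and (a) holds.

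By \eqref{twoY}, $\<Y,\xi\>=s/z=u$, and the first inequality in (c) follows from the Euclidean convexity of $\widehat\Sigma$. Using \eqref{twoY} again, for $\tilde x\in\Sigma$ we get
\[
 z\<\tilde Z,\xi\>=\Bigl\<\tilde N+\frac{\tilde p}{\tilde z}(x-\tilde x),N\Bigr\>-c\<x,N\>.
\]
At $\tilde x=x$ the first inner product equals $1$, so $\<Z,\xi\>=A$. It remains to see that this inner product never exceeds $1$. If $\tilde p\le0$, this follows from $\<x-\tilde x,N\>\ge0$. If $\tilde p>0$, its first argument is $(\tilde p/\tilde z)(x-o(\tilde x))$, which has length at most $1$ by Proposition \ref{basic}(ii).
\end{proof}

In this setting, \eqref{mink} recovers the Minkowski formulae of Guo--Wang--Xia \cite{GWX} and Chen--Pyo; see \cite[Section 2.3]{GW}.

\subsection{Minkowski combinations and preservation of convexity}

Translate $\Sigma$ horizontally so that $E$ is interior to the wetting domain. Then $\<x-E,N\>>0$ on $\Sigma$. Set
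\[
 m=1-\lambda-ct,\qquad \Delta=\{(\lambda,t):0\le\lambda\le1,\ t\ge0,\ m\ge0\}.
\]
For $(\lambda,t)\in\Delta$ with $\lambda>0$, let $\Sigma_{\lambda,t}$ be the image of
\[
 x_{\lambda,t}=E+\lambda(x-E)+t(N-cE),
\]
and put $w_j(\lambda,t)=W_{j,\theta}(\widehat{\Sigma_{\lambda,t}})$.

\begin{prop}\label{family}
Each $\Sigma_{\lambda,t}$ is admissible, and its principal curvatures are
\begin{equation}\label{curv}
 \kappa_i^\delta(\lambda,t)=\frac{\kappa_i^\delta}{\lambda+t\kappa_i^\delta},\qquad
 \kappa_i(\lambda,t)=\frac{\lambda\kappa_i+m\kappa_i^\delta}{\lambda+t\kappa_i^\delta}.
\end{equation}
For $0\le j\le n$, the function $w_j$ extends continuously to $\Delta$, with $w_j(0,t)=f_j(t)$. For $\lambda>0$,
\begin{equation}\label{dw}
 (\lambda\p_\lambda+t\p_t)w_j=\gamma_jJ_j,\qquad \p_tw_j=\gamma_j(J_{j+1}+cJ_j),
\end{equation}
where $J_j$ is computed on $\Sigma_{\lambda,t}$. If $\Sigma$ is not totally geodesic, then $\p_\lambda w_j$, $\p_tw_j$ and $J_0,\dots,J_{n+1}$ are positive for $\lambda>0$.
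\end{prop}

\begin{proof}
Up to a translation, $\Sigma_{\lambda,t}$ is a Euclidean outer parallel hypersurface of $\lambda\Sigma$, and $\lambda\Sigma$ lies on the boundary of a convex body. Hence $\Sigma_{\lambda,t}$ is embedded, has outer normal $N$, and satisfies the first formula in \eqref{curv}. Its height is
\[
 z_{\lambda,t}=1+\lambda(z-1)+t(p-c).
\]
This equals $1$ on $\p\Sigma$ and exceeds $1$ elsewhere, so $\Sigma_{\lambda,t}$ is $\theta$-capillary. The second formula in \eqref{curv} follows from \eqref{conf}, and admissibility follows from $m\ge0$.

On $\Sigma_{\lambda,t}$ we have
\[
 \sum_j\binom nj\tau^jH_j\,dA=z_{\lambda,t}^{-n}\prod_i\bigl(\lambda+t\kappa_i^\delta+\tau(\lambda\kappa_i+m\kappa_i^\delta)\bigr)\,dA_\delta,
\]
where $dA_\delta$ refers to $\Sigma$. The enclosed volume is
\[
 \frac1n\int_\Sigma(1-z_{\lambda,t}^{-n})\,p\prod_i(\lambda+t\kappa_i^\delta)\,dA_\delta .
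\]
The wetting domain is $\lambda\widehat{\p\Sigma}+t\sin\theta\,\bb_1$, where $\bb_R\subset\rr^n$ denotes the closed ball of radius $R$ about the origin. All these expressions are continuous on $\Delta$. At $\lambda=0$ their integrals are those of $C_{\theta,t}$, by Proposition \ref{basic}(iii). This proves the statement about $w_j(0,t)$.

The hyperbolic normal speeds of $\p_\lambda$ and $\p_t$ are $\<x-E,N\>/z_{\lambda,t}$ and $(1-cp)/z_{\lambda,t}$, and both are positive. On $\Sigma_{\lambda,t}$, the speed of $\lambda\p_\lambda+t\p_t$ is $u$, and that of $\p_t$ is $A+cu$. So \eqref{dw} follows from \eqref{var} and \eqref{J}.

If $\Sigma$ is not totally geodesic, then each $\Sigma_{\lambda,t}$ has a point with $h>0$ and $h^\delta>0$, by Proposition \ref{basic}(iv) and \eqref{curv}. Hence $\p_\lambda w_j,\p_tw_j>0$ by \eqref{var}. Near that point, $Y$ and $Z$ are immersions with a common normal whose direction is not constant. So $P$ and $Q$ have interior points, and all their mixed volumes are positive.
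\end{proof}

\subsection{Monotonicity and the limiting cap}

\begin{prop}\label{mono}
Suppose that $\Sigma$ is not totally geodesic, and let $1\le k\le n$. There is a continuous curve $(\lambda,t(\lambda))\in\Delta$, $0\le\lambda\le1$, with $t(1)=0$ and with $t,m>0$ for $\lambda<1$, along which $w_k$ is constant and $w_{k-1}$ is nonincreasing in $\lambda$.
\end{prop}

\begin{proof}
For a number $\mu$, let $\mathcal D_\mu=\p_t-(c+\mu)(\lambda\p_\lambda+t\p_t)$. The corresponding normal speed is $A-\mu u$, and \eqref{dw} gives
\begin{equation}\label{D}
 \mathcal D_\mu w_j=\gamma_j(J_{j+1}-\mu J_j).
\end{equation}

Fix $0\le\lambda<1$. Then $w_k(\lambda,0)<w_k(1,0)$, and $w_k(\lambda,\cdot)$ is strictly increasing. If $c\le0$, then $w_k(\lambda,t)\ge f_k(t)\to\infty$ as $t\to\infty$. If $c>0$, then $\mathcal D_0$ is tangent to the edge $\{m=0\}$ and points towards decreasing $\lambda$. So \eqref{D} gives $w_k(\lambda,(1-\lambda)/c)>w_k(1,0)$. In both cases the equation $w_k(\lambda,t)=w_k(1,0)$ has a unique solution $t(\lambda)$, and $t,m>0$ there.

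With $t(1)=0$, strict monotonicity shows that $t(\lambda)$ is continuous on $[0,1]$. It is smooth on $(0,1)$ by the implicit function theorem. By \eqref{D}, the curve is tangent to $\mathcal D_\mu$ with $\mu=J_{k+1}/J_k$, so it is a reparametrized solution of \eqref{flow}. Since $\p_tw_k>0$, we have $c+\mu>0$, and $\mathcal D_\mu$ points towards decreasing $\lambda$. Finally, \eqref{logc} gives
\[
 \mathcal D_\mu w_{k-1}=\gamma_{k-1}\frac{J_k^2-J_{k-1}J_{k+1}}{J_k}\ge0.\qedhere
\]
\end{proof}

\section{Alexandrov--Fenchel inequalities and a counterexample}\label{sec4}

\subsection{Proof of Theorem \ref{main}}

We prove the theorem for all admissible $\Sigma$. Caps clearly give equality, so by Proposition \ref{basic}(iv) we may assume that $\Sigma$ is not totally geodesic. Fix $1\le k\le n$, and let $r=t(0)$ in Proposition \ref{mono}. Then $r>0$, $cr<1$, and
\[
 W_{k,\theta}(\widehat\Sigma)=f_k(r),\qquad 0=w_{k-1}(0,0)<W_{k-1,\theta}(\widehat\Sigma)\le f_{k-1}(r).
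\]
Hence the radii $r_j=f_j^{-1}(W_{j,\theta}(\widehat\Sigma))$ are well defined, and $r_0\le r_1\le\dots\le r_n$. This is \eqref{AF}.

Suppose that equality holds for some $l<k$. Then $r_{k-1}=r_k=r$, so $w_{k-1}$ is constant along the curve of Proposition \ref{mono}. Every $\Sigma_\lambda=\Sigma_{\lambda,t(\lambda)}$ with $0<\lambda<1$ therefore also has $r_{k-1}=r_k=r$.

Let $\Sigma_+=\{h^\delta>0\}$, a nonempty open subset of $\Sigma$. Since $m>0$, both Weingarten maps of $\Sigma_\lambda$ are positive definite on $\Sigma_+$, by \eqref{curv}. Small normal variations of $\Sigma_\lambda$ with compact support in $\Sigma_+\cap\intr\Sigma$ are thus admissible, for either sign. They satisfy $r_k-r_{k-1}\ge0$, so the first variation of $r_k-r_{k-1}$ vanishes. By \eqref{var} and \eqref{model}, the curvatures of $\Sigma_\lambda$ satisfy
\begin{equation}\label{EL}
 H_k=\kappa(r)H_{k-1}\qquad\text{on }\Sigma_+ .
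\end{equation}
Newton's inequalities then give $H_1\ge\kappa(r)$ on $\overline{\Sigma_+}$, for all $0<\lambda<1$.

Take a point of $\overline{\Sigma_+}$ and let $\lambda\to0$ in \eqref{curv}. If $\kappa_i^\delta>0$, then $\kappa_i(\lambda,t(\lambda))\to\kappa(r)$. If $\kappa_i^\delta=0$, then $\kappa_i(\lambda,t(\lambda))=-p\le-c<\kappa(r)$. The bound on $H_1$ excludes the second possibility. So $\Sigma_+$ is closed, and $\Sigma_+=\Sigma$.

Now \eqref{EL} and the last part of Lemma \ref{mixed} show that $\Sigma_\lambda$ is umbilical. By \eqref{curv}, so is $\Sigma$. It is therefore part of a Euclidean sphere, that is, an umbilical cap. \qed

\subsection{Proof of Theorem \ref{counter}}

Let $n\ge2$, and put
\[
 \sigma=-c\in(0,1),\qquad \rho=\sqrt{\sigma^{-2}-1},\qquad U_j=W_{j,\theta}/\gamma_j .
\]
Since $\kappa(r)>\sigma$, every cap satisfies $U_n>\sigma U_{n-1}$ by \eqref{model}. Also $f_{n-1}$ takes every positive value. It is therefore enough to find an example with
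\begin{equation}\label{goal}
 U_{n-1}>0,\qquad U_n-\sigma U_{n-1}<0 .
\end{equation}
We shall see that $U_n-\sigma U_{n-1}$ contains a positive multiple of the Euler characteristic of the wetting domain, and we make that characteristic very negative.

\medskip
\noindent\emph{Step 1: a closed convex body.} Let $L$ be large. Take the Euclidean ball centred at $(2+1/\sigma)E$ that meets $\{z=1/\sigma\}$ in a disc of radius $L+1$, and discard its part below this hyperplane. Round off the edge within distance $1$, keeping rotational symmetry and Euclidean convexity, with curvatures bounded independently of $L$. Call the result $\Omega_L$.

The spherical part of $\p\Omega_L$ has positive hyperbolic curvature. On the remaining part $p<0$, so $h>0$ there by \eqref{conf}. The base $\bb_L\times\{1/\sigma\}$ has $h=I$ and area $\sigma^n|\bb_L|$. The rest of $\p\Omega_L$ has bounded curvatures and hyperbolic area $O(L^{n-1})$. Moreover $n\operatorname{Vol}(\Omega_L)=-\int p\,dA$. Thus \eqref{def}, with empty wetting domain, gives by induction
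\begin{equation}\label{closed}
 U_j(\Omega_L)=\frac{\sigma^n}n|\bb_L|+O(L^{n-1}),\qquad0\le j\le n .
\end{equation}

\noindent\emph{Step 2: prescribing the wetting domain.} Let $D\subset\bb_{L-2\rho}$ be a smooth compact domain that has an exterior tangent ball of a fixed radius $\rho'\in(\rho,2\rho)$ at every boundary point. The distance $d$ to $D$ gives normal coordinates for $0\le d<\rho'$, and the principal curvatures of $\p D$ satisfy $\hat\kappa_\alpha\ge-1/\rho'$.

For $0<\varepsilon<\rho'-\rho$, choose a smooth function $\varphi$ on $[0,\infty)$ with $\varphi(0)=\rho$, $-1<\varphi'\le0$, and $\varphi=0$ on $[\rho+\varepsilon,\infty)$. Over $\bb_L\setminus\intr D$ consider the graph
\[
 z^2=1+2\int_0^d\varphi .
\]
For $d\ge\rho+\varepsilon$ it has a constant height $z_\infty>1/\sigma$. The dilate $\sigma z_\infty\Omega_L$ is isometric to $\Omega_L$. Replace the part of its base lying over $\bb_L$ by this graph. We obtain a smooth embedded hypersurface $\Sigma$ with wetting domain $D$. It is connected if $\rr^n\setminus D$ is connected.

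With $R=\sqrt{z^2+\varphi^2}$, the graph has $N=(\varphi\nabla d,-z)/R$. At $d=0$ this gives $p=-\sigma$, so $\Sigma$ is $\theta$-capillary. For $d<\rho'$, formula \eqref{conf} gives the principal curvatures
\begin{equation}\label{graph}
 \kappa_\alpha=\frac zR\,\frac{1+(d+\varphi)\hat\kappa_\alpha}{1+d\hat\kappa_\alpha}\quad(\alpha<n),\qquad \kappa_n=\frac{z^3}{R^3}(1+\varphi').
\end{equation}
They are positive, because $d+\varphi$ is increasing and hence less than $\rho'$. So $\Sigma$ is strictly convex, and $\widehat\Sigma$ is a hyperbolic convex body by Tietze's theorem.

As $\varepsilon\to0$, we have $\varphi\to\varphi_0=(\rho-d)_+$ uniformly and $\varphi'\to\varphi_0'$ in $L^1$. Hence $U_j(\widehat\Sigma)$ converges to its value on the piecewise smooth hypersurface defined by $\varphi_0$. Write this value as
\[
 U_j(\Omega_L)+\Lambda_j(D).
\]
The construction with $\varphi_0$ makes sense also for $\rho'=\rho$. In normal coordinates the area element contains the factor $\prod_\alpha(1+d\hat\kappa_\alpha)$. So by \eqref{graph}, every integrand that occurs is a symmetric multi-affine function of the $\hat\kappa_\alpha$. After integration in $d$, we conclude that $\Lambda_j(D)$ is a linear combination of $W_0^{\rr^n}(D),\dots,W_n^{\rr^n}(D)$, with coefficients depending only on $n$, $j$ and $\theta$.

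\medskip
\noindent\emph{Step 3: the coefficients.} Let $D_\rho=\{d\le\rho\}$. We claim that
\begin{equation}\label{Lambda}
 \Lambda_n(D)=\beta_n\chi(D),\qquad\Lambda_{n-1}(D)=\frac{\sigma^{n-1}(1-\sigma)}n|D_\rho|-\beta_{n-1}\chi(D),
\end{equation}
with positive constants $\beta_n,\beta_{n-1}$ depending only on $n$ and $\theta$.

First take $D=\bb_\varrho$ and vary $\varrho$. We apply \eqref{var} for smooth $\varphi$ and let $\varepsilon\to0$. In the limit only the part $0<d<\rho$ moves. There
\[
 R=\frac1\sigma,\qquad\kappa_n=0,\qquad\kappa_\alpha=\sigma z\,\frac{\varrho+\rho}{\varrho+d},
\]
and $f\,dA$ integrates over the level sets of $z$ to $|\mathbb S^{n-1}|(\varrho+d)^{n-1}z^{-n-1}dz$. Therefore
\[
 \frac{d}{d\varrho}\Lambda_n(\bb_\varrho)=0,\qquad
 \frac{d}{d\varrho}\Lambda_{n-1}(\bb_\varrho)=\frac{\sigma^{n-1}}n\,|\mathbb S^{n-1}|(\varrho+\rho)^{n-1}\int_1^{1/\sigma}\frac{dz}{z^2}.
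\]
The functions $W_i^{\rr^n}(\bb_\varrho)$ are nonzero multiples of $\varrho^{n-i}$. By Steiner's formula, $|D_\rho|$ is a linear combination of the $W_i^{\rr^n}(D)$. By the Gauss--Bonnet theorem, $W_n^{\rr^n}(D)=|\bb_1|\chi(D)$. This proves \eqref{Lambda} with some real constants $\beta_n,\beta_{n-1}$.

To find them, replace $\bb_\varrho$ by $\bb_\varrho\setminus\intr\bb_\rho$, where $\varrho>\rho$. This leaves $D_\rho$ unchanged and changes $\chi(D)$ by $(-1)^{n-1}$. Its effect on the body is to remove the region under the totally geodesic cap $C_{\pi-\theta,1/\sigma}$. We can perform this removal gradually, through the caps $C_{\pi-\theta,t}$ with $0<t\le1/\sigma$. As a boundary component of the remaining body, such a cap is $\theta$-capillary with principal curvatures $\sigma-1/t$. Its contribution to \eqref{def} tends to zero as $t\to0$. Let $v(t)$ be the volume under it. By \eqref{var}, the total change in $U_j$ is $-\int_0^{1/\sigma}(\sigma-1/t)^jv'(t)\,dt$. Comparison with \eqref{Lambda} yields
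\[
 \beta_j=\int_0^{1/\sigma}\Bigl(\frac1t-\sigma\Bigr)^jv'(t)\,dt>0,\qquad j=n-1,\,n,
\]
and the claim follows.

Combining \eqref{closed} and \eqref{Lambda}, in the limit $\varepsilon\to0$ we have
\begin{equation}\label{energy}
 U_n-\sigma U_{n-1}=\frac{\sigma^n(1-\sigma)}n\,|\bb_L\setminus D_\rho|+(\beta_n+\sigma\beta_{n-1})\chi(D)+O(L^{n-1}),
\end{equation}
where the error term does not depend on $D$. Also $U_{n-1}>0$ if $L$ is large and $\chi(D)\le0$.

\medskip
\noindent\emph{Step 4: the choice of $D$.} Fix $\rho<\rho'<\rho_1<2\rho$. Take a periodic family of parallel slabs of thickness $1$ in $\rr^n$, separated by gaps of width $2\rho_1$. Intersect them with $\bb_{L-2\rho}$, keep the pieces that have two flat faces, and round off their rims. This gives $O(L)$ smooth convex plates.

We join consecutive plates by pillars. In a plane with coordinates $(\varrho,\eta)$, round off the end of the half-strip $\{\varrho\ge1+\rho',\ |\eta|\le\rho_1-\rho'\}$ within $\{\varrho\le2+\rho'\}$, so as to obtain a smooth convex set. Let $T$ be the open $\rho'$-neighbourhood of this set. Given a gap and an axis perpendicular to the plates, let $\varrho$ be the distance from the axis and $\eta$ the signed distance from the middle of the gap. The pillar consists of the points of the gap with $(\varrho,\eta)\notin T$. It joins the two plates smoothly. In each gap, place pillars at the points of a cubic lattice of spacing $10(1+\rho)$ that lie over both flat faces, at distance at least $10(1+\rho)$ from their rims. Let $D$ be the union of the plates and pillars.

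The set $T$ contains a tangent disc of radius $\rho'$ at each of its boundary points, and the map to the $(\varrho,\eta)$-plane is $1$-Lipschitz. The plates are convex and at least $2\rho_1$ apart. Hence $D$ has exterior tangent balls of radius $\rho'$ everywhere. It is homotopy equivalent to a graph with a vertex for each plate and an edge for each pillar. For large $L$, therefore,
\[
 \chi(D)\le-c_0L^n,\qquad|\bb_L\setminus D_\rho|\le C_0(\rho_1-\rho)L^n+O(L^{n-1}),
\]
where $c_0,C_0>0$ depend only on $n$ and $\rho$.

Choose first $\rho_1$ close to $\rho$, then $L$ large, and finally $\varepsilon$ small. Then \eqref{energy} gives \eqref{goal}. If $n\ge3$, the pillars do not disconnect the gaps or the faces of the plates. So $\rr^n\setminus D$ and $\p D$ are connected, and hence so are $\Sigma$ and $\p\Sigma$. \qed

\section{Alexandrov--Fenchel inequalities in the unit ball}\label{sec5}

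In this section all quantities are Euclidean, $c=\cos\theta\ge0$, and the capillary condition reads $\<x,\nu\>=-c$ on $\p\Sigma\subset\mathbb S^n$. We use the following facts from \cite{SWX,WeX}. The functional $W_{0,\theta}$ is the volume. For $j\ge1$, $W_{j,\theta}$ is a linear combination of $\int H_{j-1}\,dA$ and spherical quermassintegrals of the wetting domain, which is convex. Formula \eqref{var} holds \cite[Theorem 2.10]{WeX}, and the $f_j$ are continuous and strictly increasing.

\subsection{Log-concavity}

Let $\Sigma$ be convex. Then $\widehat\Sigma$ is convex by Tietze's theorem. Set
\[
 a=\tfrac12(1-|x|^2),\qquad b=-\<x,\nu\>-c .
\]
We have $db=da\circ h$ and $\nabla^2a=-I+\<x,\nu\>h$, so Lemma \ref{grad} gives $b\ge0$.

Let $x_0\in\Sigma$ be closest to the origin, and rotate so that $\nu(x_0)=-E$. Then $x_0=|x_0|E$ with $|x_0|\ge c$. Write $z=\<x,E\>$ and $p=\<\nu,E\>$. Convexity gives $z\ge|x_0|$. For small $\varepsilon>0$ the point $(|x_0|+\varepsilon)E$ lies in $\widehat\Sigma$, so $(|x_0|+\varepsilon)p\le\<x,\nu\>\le0$. Thus
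\begin{equation}\label{zp}
 z\ge c,\qquad p\le0\qquad\text{on }\Sigma .
\end{equation}

For any convex $\theta$-capillary hypersurface with $z>0$ and $p\le0$, define
\[
 Y=(x',a),\qquad Z=(\nu',b),\qquad\xi=(z\nu'-px',-p).
\]
Clearly $dZ=dY\circ h$. The map $\pi(x)=(x',\frac12(1-|x|^2))$ has $|\det d\pi|=z$ and $\<d\pi(v),\xi\>=z\<v,\nu\>$. So $\xi\,dA$ is a vector area element of $Y$. Moreover,
\[
 \<\tilde Y-Y,\xi\>=z\<\tilde x-x,\nu\>+\frac p2|\tilde x-x|^2\le0,\qquad
 \<\tilde Z-Z,\xi\>=z(\<\tilde\nu,\nu\>-1)+p\<\tilde x-x,\tilde\nu\>\le0 .
\]
Hence Lemma \ref{mixed} applies, with
\[
 A=z+cp,\qquad u=\<X,\nu\>,\qquad X=zx-\tfrac12(1+|x|^2)E .
\]
These are the weights that occur in the flows of \cite{SWX,WeX}.

\subsection{Proof of Theorem \ref{ball}}

We solve \eqref{flow} along its characteristics:
\begin{equation}\label{char}
 \dot x=z\nu+cE-\mu X,\qquad\dot\nu=\Omega\nu,\qquad\text{where }\ \Omega v=\<v,E\>(\nu-\mu x)-\<v,\nu-\mu x\>E .
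\end{equation}
The operator $\Omega$ is skew-symmetric, so $|\nu|=1$ is preserved. Let $v$ and $w$ be the derivatives of $x$ and $\nu$ in a fixed direction on $\Sigma$. Then $\p_t\<v,\nu\>=(p-\mu z)\<v,\nu\>$, so $\nu$ remains normal. The normal speed is $A-\mu u$, and direct differentiation gives
\begin{gather}
 \dot v=\Omega v+z(w-\mu v),\qquad\dot w=\Omega w+p(w-\mu v),\qquad \dot a=z(b-\mu a),\qquad \dot b=p(b-\mu a),\label{e1}\\
 \dot z=zp+c+\tfrac\mu2(1+|x|^2-2z^2),\qquad\dot p=p^2-1+\mu(\<x,\nu\>-zp).\label{e2}
\end{gather}
By \eqref{e1}, the boundary condition $a=b=0$ is preserved, and the induced metric and the principal curvatures satisfy
\begin{equation}\label{e3}
 \dot g=2z\,g\bigl((h-\mu I)\cdot,\cdot\bigr),\qquad\dot\kappa_i=-(\kappa_i-\mu)(z\kappa_i-p).
\end{equation}

First run \eqref{char} with $\mu=1$. By \eqref{zp}, \eqref{e2} and \eqref{e3}, for all small positive times we obtain properly embedded $\theta$-capillary hypersurfaces with
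\begin{equation}\label{strict}
 z>c,\qquad p<0,\qquad h>0 .
\end{equation}
By continuity, it suffices to prove \eqref{AF} under \eqref{strict}.

Now take $\mu=J_{k+1}/J_k$. This is a quotient of polynomial functionals of $(x,\nu)\in C^1(\Sigma)$, so \eqref{char} has a local solution by Picard's theorem. The solution is smooth on $\Sigma$, because for given $\mu(t)$ the system is a pointwise ordinary differential equation.

Suppose that the solution is properly embedded and satisfies \eqref{strict} on $[0,t_*)$. There $b\ge0$ and $A>0$. Thus $\mu=\int AH_k/\int AH_{k-1}$ lies between $\kappa_{\min}$ and $\kappa_{\max}$, the extreme principal curvatures over the whole hypersurface. By \eqref{e3}, $\kappa_{\min}$ is nondecreasing and $\kappa_{\max}$ is nonincreasing. By \eqref{e2},
\[
 \dot z\ge c-z+\tfrac\mu2(1-z^2),\qquad\dot p\le p^2-1-\mu zp .
\]
So $z-c$ and $-p$ have positive lower bounds independent of time. Next, $\dot a\ge-\mu a$. Convexity and the identity $\<x-\tilde x,X-\tilde X\>=\frac12(z+\tilde z)|x-\tilde x|^2$ give
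\[
 \p_t|x-\tilde x|^2\ge-2\mu|x-\tilde x|^2 .
\]
Hence neither proper embeddedness nor \eqref{strict} can be lost in finite time, and the solution exists for all $t\ge0$. By \eqref{var}, \eqref{J} and \eqref{logc}, $W_{k,\theta}$ is constant and $W_{k-1,\theta}$ is nondecreasing.

Since $z\kappa_i-p$ has a positive lower bound, \eqref{e3} shows that $\kappa_{\max}-\kappa_{\min}$ decays exponentially. So all $\kappa_i$ converge uniformly to a number $1/r\in[\kappa_{\min}(0),\kappa_{\max}(0)]$, and the induced metrics converge. The gradient of $x-r\nu$ tends to zero. Along a sequence of times, $x-r\nu$ therefore converges uniformly to a point $o$, and the boundary condition gives $|o|^2=1+2rc+r^2$.

Inside the unit ball, $\widehat\Sigma_t$ is the intersection of the supporting half-spaces along $\Sigma_t$. For any small $\varepsilon>0$ and large times in the sequence, it thus contains the part of the unit ball in $B_{r-\varepsilon}(o)$. The part outside $B_{r+\varepsilon}(o)$ is connected, misses $\Sigma_t$, and contains the origin, so it is disjoint from $\widehat\Sigma_t$. Consequently $\widehat\Sigma_t$ and its wetting domain converge to those of a $\theta$-capillary spherical cap of radius $r$. Volume, area and spherical quermassintegrals are continuous on convex bodies, and $\kappa_i\to1/r$. Hence
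\[
 W_{k,\theta}(\widehat\Sigma)=f_k(r),\qquad W_{k-1,\theta}(\widehat\Sigma)\le f_{k-1}(r).
\]
Since $1\le k\le n$ was arbitrary, \eqref{AF} follows.

Finally, let $\Sigma$ be strictly convex with equality in \eqref{AF}. Then equality holds for the pair $(k,k-1)$, and $0<r<\infty$ by the bounds above. Varying $\Sigma$ in its interior, as for \eqref{EL}, shows that $H_k/H_{k-1}$ is constant. Also $x_0\ne0$, since otherwise $\<x,\nu\>$ would be positive at nearby points. So $z>0$, and Lemma \ref{mixed} shows that $\Sigma$ is a spherical cap. \qed

\end{document}
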